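\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
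\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\me}{\mathsf{e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf A short proof of the isomorphism between the $R$-matrix
and Drinfeld presentations of the Yangian in types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Jing, Liu and Molev, the Gauss decomposition identifies the
$R$-matrix presentation of an orthogonal or symplectic Yangian with its Drinfeld
presentation. We give a short proof which treats the three types together.
All Drinfeld relations are deduced from two coefficients of the expansion of the
$RTT$ relation in one spectral parameter, by means of a triangularity argument
and an elementary property of $\sll_2$-modules. The same property yields the
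injectivity. No rank reduction, low rank isomorphism or minimalistic presentation
is required.
\end{abstract}

\section{Introduction}
\label{sec:int}

The Yangian of a simple Lie algebra was introduced by Drinfeld in \cite{d:ha}.
Two of its presentations are in constant use. The {\em $R$-matrix presentation}
collects the generators in a matrix $T(u)$ and makes the coproduct transparent.
The {\em Drinfeld presentation} \cite{d:nr} attaches generating series to the simple
roots and is the one suited to highest weight theory. In type $A$ one passes from
the first to the second by the Gauss decomposition of $T(u)$; see Brundan and
Kleshchev~\cite{bk:pp}. The corresponding theorem for types $B$, $C$ and $D$ is due
to Jing, Liu and Molev~\cite{jlm:ib}, the case of $\oa_3$ having been treated
in \cite{jl:ib}. Our purpose is to give a short proof of that theorem.

To state it, let $\g_N$ be one of the Lie algebras $\oa_{2n+1}$ (type $B$),
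$\spa_{2n}$ (type $C$) or $\oa_{2n}$ (type $D$), so that $N=2n+1$ or $N=2n$.
Here $n\geqslant 1$, and $n\geqslant 2$ in type $D$. Write $a'=N+1-a$. Take an
orthonormal basis $\ep_1,\dots,\ep_n$ of a Euclidean space and define $\ep_a$ for all
$1\leqslant a\leqslant N$ by the rule $\ep_{a'}=-\ep_a$; thus $\ep_{n+1}=0$ in type $B$.
To each $i=1,\dots,n$ we attach the following data:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
 & a_i & b_i & \tau_i & d_i\\ \hline
i<n & i & i+1 & (i-1)/2 & 1\\
i=n,\ \text{type } B & n & n+1 & (n-1)/2 & 1\\
i=n,\ \text{type } C & n & n+1 & n/2 & 2\\
i=n,\ \text{type } D & n-1 & n+1 & (n-2)/2 & 1
\end{array}
\]
The simple roots of $\g_N$ are $\al_i=\ep_{a_i}-\ep_{b_i}$. We put
$c_{ij}=(\al_i,\al_j)/2$ and $\{x,y\}=xy+yx$.

The algebra $\Y^D(\g_N)$ has generators $\ka_{ir}$ and $\xi^{\pm}_{ir}$, where
$1\leqslant i\leqslant n$ and $r\geqslant 0$, and relations
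\begin{align}
\label{kk}
[\ka_{ir},\ka_{js}]&=0,\\
\label{pm}
[\xi^+_{ir},\xi^-_{js}]&=\de_{ij}\,\ka_{i,r+s},\\
\label{k0x}
[\ka_{i0},\xi^{\pm}_{js}]&=\pm(\al_i,\al_j)\,\xi^{\pm}_{js},\\
\label{kx}
[\ka_{i,r+1},\xi^{\pm}_{js}]-[\ka_{ir},\xi^{\pm}_{j,s+1}]
&=\pm c_{ij}\,\{\ka_{ir},\xi^{\pm}_{js}\},\\
\label{xx}
[\xi^{\pm}_{i,r+1},\xi^{\pm}_{js}]-[\xi^{\pm}_{ir},\xi^{\pm}_{j,s+1}]
&=\pm c_{ij}\,\{\xi^{\pm}_{ir},\xi^{\pm}_{js}\},
\end{align}
together with the Serre relations: for $i\ne j$ and $m=1-2(\al_i,\al_j)/(\al_i,\al_i)$,
\begin{equation}\label{serre}
\sum_{p\in\Sym_m}[\xi^{\pm}_{i\,r_{p(1)}},[\xi^{\pm}_{i\,r_{p(2)}},\dots,
[\xi^{\pm}_{i\,r_{p(m)}},\xi^{\pm}_{js}]\dots]]=0.
\end{equation}

The algebra $\Y^R(\g_N)$ has generators $t^{(r)}_{ab}$, where
$1\leqslant a,b\leqslant N$ and $r\geqslant 1$. They form the matrix $T(u)$ with
entries $t_{ab}(u)=\de_{ab}+\sum_{r\geqslant1}t^{(r)}_{ab}u^{-r}$, and in the notation of
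Section~\ref{sec:nd} the relations read
\begin{equation}\label{rtt}
R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v),\qquad T'(u+\vk)\,T(u)=1.
\end{equation}
There is a unique factorization
\begin{equation}\label{gd}
T(u)=F(u)\,H(u)\,E(u)
\end{equation}
in which $F(u)$ is lower unitriangular with entries $f_{ba}(u)$, the matrix $H(u)$ is
diagonal with entries $h_a(u)$, and $E(u)$ is upper unitriangular with entries
$e_{ab}(u)$. Put
\begin{equation}\label{currents}
\begin{gathered}
\ka_i(u)=h_{a_i}(u-\tau_i)^{-1}\,h_{b_i}(u-\tau_i),\\
\xi^+_i(u)=f_{b_ia_i}(u-\tau_i),\qquad
\xi^-_i(u)=d_i^{-1}\,e_{a_ib_i}(u-\tau_i),
\end{gathered}
\end{equation}
and define elements of $\Y^R(\g_N)$ by
\begin{equation}\label{modes}
\ka_i(u)=1+\sum_{r\geqslant0}\ka_{ir}\,u^{-r-1},\qquad
\xi^{\pm}_i(u)=\sum_{r\geqslant0}\xi^{\pm}_{ir}\,u^{-r-1}.
\end{equation}

\begin{mthm}[\cite{jlm:ib}]
There is an algebra isomorphism $\vp:\Y^D(\g_N)\to\Y^R(\g_N)$ under which
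$\ka_{ir}$ and $\xi^{\pm}_{ir}$ go to the elements defined in \eqref{modes}.
\end{mthm}

The proof in \cite{jlm:ib} computes the commutators of pairs of Gaussian series.
For this it constructs embeddings between Yangians of consecutive ranks, and combines
them with the type $A$ theorem, three low rank isomorphisms and further calculations
in each type. The Serre relations are then obtained from Levendorski\u{\i}'s
presentation~\cite{l:gd}, the surjectivity from a product formula for the central series
of the extended Yangian, and the injectivity from the commutators of all root
vectors, found type by type. The extensions to orthosymplectic Yangians by
Molev~\cite{m:dt} and by Frassek and Tsymbaliuk~\cite{ft:oy} also rest on rank reduction.
Guay, Regelskis and Wendlandt~\cite{grw:eb} connect the two presentations through a
third one, that of \cite{d:ha}; see also~\cite{w:rp}. They rely on the minimalistic
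presentation of \cite{l:gd} and \cite{gnw:co}, and do not use the series \eqref{currents}.

We never extract a commutator of two Gaussian series from the $RTT$ relation.
Our starting point is that a relation $L\,T(u)=T(u)\,M$, with $L$ lower triangular and
$M$ upper triangular, splits into separate relations for $F(u)$, $H(u)$ and $E(u)$.
A coefficient of the $RTT$ relation can be brought to this form. It shows that the element
\begin{equation}\label{ktilde}
\wt\ka_i=\ka_{i1}-\tfrac12\,\ka_{i0}^2
\end{equation}
commutes with $H(u)$ and shifts the second index of $\xi^{\pm}_{jr}$, and this quickly
leads to \eqref{pm}; see Section~\ref{sec:gd}. The remaining relations are derived in
Section~\ref{sec:dr} without further use of the $R$-matrix. The main tool there is that
a lowest weight of a finite-dimensional $\sll_2$-module cannot be positive. The same fact
gives the injectivity of $\vp$ in Section~\ref{sec:isom}. The only result on Yangians
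which the proof takes for granted is the Poincar\'e--Birkhoff--Witt theorem for $\Y^R(\g_N)$
of Arnaudon, Molev and Ragoucy~\cite{amr:rp}, on which \cite{jlm:ib} depends as well.
The embedding theorem and the presentation of the extended Yangian given in
\cite{jlm:ib} are neither used nor reproved.

Several ingredients have earlier sources. The use of \eqref{ktilde} and of the higher
coefficients of $\log\ka_i(u)$ to propagate relations is due to
Levendorski\u{\i}~\cite{l:gd}; see also \cite{gnw:co}. Our proof of \eqref{serre} is a version
of his argument, written in a polynomial notation close to that of Gautam and
Toledano Laredo~\cite{gtl:yq}. Proposition~\ref{prop:LM} is an $R$-matrix counterpart of
the triangular formula for the coproduct of $\wt\ka_i$ (see \cite{gnw:co}), from which
Gautam, Toledano Laredo and Wendlandt~\cite{gtlw:mr} construct the triangular factors
of the universal $R$-matrix. Commuting Gaussian series with the elements $t^{(1)}_{ab}$
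is a standard device; see, e.g., \cite{jlm:ib} and the recent work \cite{lpr:cg} on type
$G_2$. Finally, Section~\ref{sec:isom} adapts the integrability argument familiar from
Serre's theorem and from the presentation of toroidal Lie algebras in \cite{mry:tl}.

\section{Notation and definitions}
\label{sec:nd}

Let $\me_{ab}$ be the $N\times N$ matrix units. In the orthogonal case put $\si=1$ and
$\theta_{ab}=1$ for all $a,b$. In the symplectic case put $\si=-1$, and let
$\theta_{ab}=-1$ if exactly one of $a,b$ exceeds $n$, and $\theta_{ab}=1$ otherwise.
Thus $\theta_{aa'}=\si$. The Lie algebra $\g_N$ is the span of the matrices
\[
X_{ab}=\me_{ab}-\theta_{ab}\,\me_{b'a'}.
\]
The matrix $X_{ab}$ is strictly upper triangular for $a<b$ and strictly lower triangular
for $a>b$, while $X_{kk}$ is diagonal with $c$-th entry $(\ep_k,\ep_c)$. The matrices
$X_{a_ib_i}$ and $X_{b_ia_i}$ are root vectors for $\al_i$ and $-\al_i$.

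In \eqref{rtt} we have $\vk=N/2-\si$, the $(a,b)$ entry of $T'(u)$ is
$\theta_{ab}\,t_{b'a'}(u)$, and
\[
R(u)=1-\frac{P}{u}+\frac{Q}{u-\vk},\qquad
P=\sum_{a,b}\me_{ab}\ot\me_{ba},\qquad
Q=\sum_{a,b}\theta_{ab}\,\me_{ab}\ot\me_{a'b'}.
\]
The subscripts in $T_1(u)$ and $T_2(v)$ indicate the factor of $\CC^N\ot\CC^N$ in which
the matrix acts. We will write
\[
\Y=\Y^R(\g_N),\qquad g_{ab}=t^{(1)}_{ab},\qquad
\Omega=P-Q=\sum_{a,b}\me_{ab}\ot X_{ba}.
\]
All matrices below have entries in $\Y((u^{-1}))$. In a matrix identity an element of
$\Y$ stands for its product with the identity matrix, so it commutes with all numerical
matrices. By \eqref{gd} and \eqref{currents},
\begin{equation}\label{zero}
\ka_{i0}=g_{b_ib_i}-g_{a_ia_i},\qquad \xi^+_{i0}=g_{b_ia_i},\qquad
\xi^-_{i0}=d_i^{-1}g_{a_ib_i}.
\end{equation}

Filter $\Y$ by $\deg t^{(r)}_{ab}=r-1$, and let $\bar t^{\,(r)}_{ab}$ be the class of
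$t^{(r)}_{ab}$ in the component of degree $r-1$ of $\gr\Y$. The
Poincar\'e--Birkhoff--Witt theorem mentioned above is the following statement.

\begin{thm}[{\cite[Corollary~3.2 and Theorem~3.6]{amr:rp}}]\label{thm:pbw}
The assignment $X_{ab}\,x^{r-1}\mapsto\bar t^{\,(r)}_{ab}$ extends to an algebra
isomorphism $\U(\g_N[x])\to\gr\Y$.
\end{thm}

In particular, $X_{ab}\mapsto g_{ab}$ is a homomorphism of Lie algebras $\g_N\to\Y$.

\section{Gauss decomposition}
\label{sec:gd}

In this section the argument $u$ of the matrices $T,F,H,E$ is often omitted.

\subsection{Triangular intertwining relations}

\begin{lem}\label{lem:split}
Suppose that $LT=TM$, where $L$ is lower triangular, $M$ is upper triangular, and both
have the diagonal part $\Delta$. Then
\[
LF=F\Delta,\qquad \Delta H=H\Delta,\qquad EM=\Delta E.
\]
\end{lem}

\begin{proof}
We have $(F^{-1}LF)\,H=H\,(EME^{-1})$. The left hand side is lower triangular with diagonal
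part $\Delta H$, and the right hand side is upper triangular with diagonal part $H\Delta$.
Hence each side equals its diagonal part.
\end{proof}

Write $h_k(u)=1+g_{kk}u^{-1}+h^{(2)}_ku^{-2}+\cdots$. For $k=1,\dots,N$ set
\begin{align}
\label{htilde}
\wt h_k&=h^{(2)}_k-\tfrac12\,g_{kk}^2
=t^{(2)}_{kk}-\sum_{p<k}g_{kp}\,g_{pk}-\tfrac12\,g_{kk}^2,\\
\label{Lambda}
\Lambda_k&=\sum_{p<k}X_{pk}X_{kp}+\tfrac12\,X_{kk}^2-\vk\,\me_{k'k'}.
\end{align}
The second equality in \eqref{htilde} holds because
$t_{kk}(u)=h_k(u)+\sum_{p<k}f_{kp}(u)h_p(u)e_{pk}(u)$. For all $p$ we have
$X_{pk}X_{kp}=\me_{pp}+(1-2\si\de_{pk'})\,\me_{k'k'}$. Therefore $\Lambda_k$ is diagonal,
and since $k-\tfrac12-\vk=\tfrac12(k-k')+\si$, its $c$-th entry is $\tfrac12+\om(k,c)$, where
\begin{equation}\label{omega}
\om(k,c)=\tfrac12\sgn(k-c)+\de_{ck'}\Big(\frac{k-c}{2}-\si\sgn(k-c)\Big),
\qquad \sgn 0=0.
\end{equation}

\begin{prop}\label{prop:LM}
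Each matrix $Z_{ab}=g_{ab}-X_{ba}$ commutes with $T(u)$. Moreover, for $k=1,\dots,N$
we have $L_k\,T(u)=T(u)\,M_k$, where
\begin{align*}
L_k&=\wt h_k-uX_{kk}-\Lambda_k+\sum_{p<k}g_{kp}X_{kp}-\sum_{p>k}g_{pk}X_{pk},\\
M_k&=\wt h_k-uX_{kk}-\Lambda_k+\sum_{p<k}g_{pk}X_{pk}-\sum_{p>k}g_{kp}X_{kp}.
\end{align*}
\end{prop}

\begin{proof}
Write $T(v)=1+Gv^{-1}+T^{(2)}v^{-2}+\cdots$ and expand the relation
\[
R(v-u)\,T_1(v)\cdot T_2(u)=T_2(u)\cdot T_1(v)\,R(v-u)
\]
in powers of $v^{-1}$. We have
\[
R(v-u)\,T_1(v)=1+(G_1-\Omega)\,v^{-1}
+\big(T^{(2)}_1-\Omega\,G_1-u\,\Omega+\vk\,Q\big)\,v^{-2}+\cdots,
\]
and the expansion of $T_1(v)R(v-u)$ begins in the same way, with $G_1\Omega$ in place of
$\Omega\,G_1$. The coefficient of $v^{-1}$ says that $G_1-\Omega=\sum\me_{ab}\ot Z_{ab}$
commutes with $T_2(u)$, which is the first claim. In the coefficient of $v^{-2}$ take the
$(k,k)$ entry with respect to the first tensor factor:
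\begin{multline*}
\Big(t^{(2)}_{kk}-\sum_p g_{pk}X_{pk}-uX_{kk}+\vk\,\me_{k'k'}\Big)\,T(u)\\
=T(u)\,\Big(t^{(2)}_{kk}-\sum_p g_{kp}X_{kp}-uX_{kk}+\vk\,\me_{k'k'}\Big).
\end{multline*}
By the first claim, we may subtract $\sum_{p<k}Z_{kp}Z_{pk}+\tfrac12Z_{kk}^2$ from both
expressions in brackets. Since
\[
Z_{kp}Z_{pk}=g_{kp}\,g_{pk}-g_{pk}X_{pk}-g_{kp}X_{kp}+X_{pk}X_{kp},
\]
they become $L_k$ and $M_k$.
\end{proof}

\begin{cor}\label{cor:entries}
{\rm(i)} The elements $g_{kk}$ and $\wt h_k$ commute with all series $h_c(u)$.

\noindent
{\rm(ii)} Let $b=a+1$, or let $(a,b)=(n-1,n+1)$ in type $D$. Then
\begin{alignat}{2}
\label{gf}
[g_{kk},f_{ba}(u)]&=(\ep_k,\ep_b-\ep_a)\,f_{ba}(u),\qquad
&[g_{kk},e_{ab}(u)]&=-(\ep_k,\ep_b-\ep_a)\,e_{ab}(u),\\
\label{hf}
[\wt h_k,f_{ba}(u)]&=\la_k(u)\,f_{ba}(u)-(L_k)_{ba},\qquad
&[\wt h_k,e_{ab}(u)]&=-\la_k(u)\,e_{ab}(u)+(M_k)_{ab},
\end{alignat}
where $\la_k(u)=(\ep_k,\ep_b-\ep_a)\,u+\om(k,b)-\om(k,a)$.

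\noindent
{\rm(iii)} In type $D$ we have $f_{n+1,n}(u)=e_{n,n+1}(u)=0$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:split} with $L=M=Z_{kk}$ shows that $g_{kk}-X_{kk}$ commutes with $F$, $H$
and $E$. This gives the statements about $g_{kk}$. The lemma also applies to $L_k$ and
$M_k$, with $\Delta=\wt h_k-uX_{kk}-\Lambda_k$, and $\Delta H=H\Delta$ completes the proof of (i).

The $(b,a)$ entry of $L_kF=F\Delta$ and the $(a,b)$ entry of $EM_k=\Delta E$ read
\[
(L_k)_{ba}+\Delta_{bb}\,f_{ba}(u)=f_{ba}(u)\,\Delta_{aa},\qquad
(M_k)_{ab}+e_{ab}(u)\,\Delta_{bb}=\Delta_{aa}\,e_{ab}(u),
\]
and these are the relations \eqref{hf}. For $(a,b)=(n-1,n+1)$ in type $D$ we have used
that $(L_k)_{n+1,n}=(M_k)_{n,n+1}=0$, because matrices in $\oa_{2n}$ vanish on the antidiagonal.

For the same reason, in type $D$ relations \eqref{hf} with $k=a=n$ and $b=n+1$ take the form
$[\wt h_n,y(u)]=\mp2u\,y(u)$, where $y(u)$ is $f_{n+1,n}(u)$ or $e_{n,n+1}(u)$.
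A comparison of leading terms shows that $y(u)=0$.
\end{proof}

\subsection{Shift operators}

The next numerical identity accounts for the values of the constants $\tau_i$.

\begin{lem}\label{lem:tau}
For all $i,j\in\{1,\dots,n\}$,
\[
\om(b_i,b_j)-\om(b_i,a_j)-\om(a_i,b_j)+\om(a_i,a_j)=(\al_i,\al_j)\,(\tau_j-\tau_i).
\]
\end{lem}

\begin{proof}
The function $\om$ is skew-symmetric, so we may assume $i<j$. By \eqref{omega},
$\om(k,c)=-1/2$ for $k<c\leqslant n+1$, except that $\om(n,n+1)$ is $-2$ in type $C$ and
$0$ in type $D$.

If $b_i<a_j$, then all four values of $\om$ are equal and $(\al_i,\al_j)=0$.
If $b_i=a_j$, then the left hand side is $\om(a_j,b_j)$. The identity then reads
$-2=(-2)\cdot1$ for $j=n$ in type $C$, and $-\tfrac12=(-1)\cdot\tfrac12$ otherwise.
The case $b_i>a_j$ occurs only for $(i,j)=(n-1,n)$ in type $D$. There the left hand side
is $0-\tfrac12+\tfrac12+0$, and $\tau_i=\tau_j$.
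\end{proof}

\begin{prop}\label{prop:shift}
Relation \eqref{k0x} holds in $\Y$, and the elements \eqref{ktilde} satisfy
\begin{equation}\label{shift}
[\wt\ka_i,\ka_{js}]=0,\qquad
[\wt\ka_i,\xi^{\pm}_{js}]=\pm(\al_i,\al_j)\,\xi^{\pm}_{j,s+1}.
\end{equation}
\end{prop}

\begin{proof}
Relation \eqref{k0x} follows from \eqref{zero} and \eqref{gf}. Since the $g_{kk}$ commute
with each other, the coefficient of $u^{-2}$ in $\ka_i(u)$ gives
\[
\wt\ka_i=\wt h_{b_i}-\wt h_{a_i}+\tau_i\,\ka_{i0}.
\]
So the first relation in \eqref{shift} is a consequence of Corollary~\ref{cor:entries}(i).
Now take $(a,b)=(a_j,b_j)$ in part (ii). By Lemma~\ref{lem:tau},
$\la_{b_i}(u)-\la_{a_i}(u)=(\al_i,\al_j)(u+\tau_j-\tau_i)$. Hence, modulo terms
independent of $u$,
\begin{align*}
[\wt\ka_i,f_{b_ja_j}(u)]&\equiv(\al_i,\al_j)\,(u+\tau_j)\,f_{b_ja_j}(u),\\
[\wt\ka_i,e_{a_jb_j}(u)]&\equiv-(\al_i,\al_j)\,(u+\tau_j)\,e_{a_jb_j}(u).
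\end{align*}
Replace $u$ by $u-\tau_j$ and take the coefficients of $u^{-s-1}$.
\end{proof}

\subsection{Commutators of opposite root generators}

\begin{prop}\label{prop:pm}
Relation \eqref{pm} holds in $\Y$.
\end{prop}

\begin{proof}
Grade the algebra of $N\times N$ matrices over $\Y((u^{-1}))$ by giving the position $(a,b)$
the height of $\ep_a-\ep_b$, that is, the sum of its coordinates in the basis of simple
roots. Every difference $\ep_a-\ep_{a+1}$ is a simple root, except that
$\ep_n-\ep_{n+1}=\al_n-\al_{n-1}$ in type $D$. By Corollary~\ref{cor:entries}(iii), therefore,
all components of $F-1$ have negative degree and all components of $E-1$ have positive degree.
Let $E_{[1]}$ be the component of $E$ of degree $1$.

The matrix $X=X_{a_ib_i}$ has degree $1$, and $Z_{b_ia_i}=\xi^+_{i0}-X$ commutes with $T$. Thus
\[
F^{-1}(\xi^+_{i0}-X)\,F\,H=H\,E\,(\xi^+_{i0}-X)\,E^{-1}.
\]
The components of degree $1$ give $-XH=H\big([E_{[1]},\xi^+_{i0}]-X\big)$, or
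\[
[\xi^+_{i0},E_{[1]}]=H^{-1}XH-X.
\]
The $(a_j,b_j)$ entry of $X$ is $\de_{ij}\,d_i$. Taking this entry on both sides and
replacing $u$ by $u-\tau_j$, we get $[\xi^+_{i0},\xi^-_j(u)]=\de_{ij}(\ka_i(u)-1)$. This is
\eqref{pm} for $r=0$ and all $s$. If \eqref{pm} holds for some $r$ and all $s$, then applying
$\ad\wt\ka_i$ to it and using \eqref{shift} we find
\[
(\al_i,\al_i)\,[\xi^+_{i,r+1},\xi^-_{js}]=(\al_i,\al_j)\,[\xi^+_{ir},\xi^-_{j,s+1}]
=(\al_i,\al_i)\,\de_{ij}\,\ka_{i,r+s+1}.
\]
The claim follows by induction on $r$.
\end{proof}

\section{Drinfeld relations for the Gaussian generators}
\label{sec:dr}

We now deduce \eqref{kk}, \eqref{kx}, \eqref{xx} and \eqref{serre} from
Propositions~\ref{prop:shift} and \ref{prop:pm}.

\subsection{Quadratic relations}

Let $\Gamma$ be the set of nonzero linear combinations of the simple roots with nonnegative
integer coefficients. We say that an element $w$ has {\em weight} $\be$ if
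$[\ka_{i0},w]=(\al_i,\be)\,w$ for all $i$. The following lemma will be applied to two
different algebras.

\begin{lem}\label{lem:vanish}
Let an associative algebra contain elements $\ka_{i0}$ and $\xi^{\pm}_{i0}$ which satisfy
\eqref{pm} and \eqref{k0x} with $r=s=0$, and suppose that all operators $\ad\xi^{\pm}_{i0}$ are
locally nilpotent. If an element $w$ has weight $\pm\be$ with $\be\in\Gamma$ and
$[w,\xi^{\mp}_{k0}]=0$ for all $k$, then $w=0$.
\end{lem}

\begin{proof}
Since $(\be,\be)>0$, we have $(\al_k,\be)>0$ for some $k$. Up to positive factors, the operators
$\ad\xi^+_{k0}$, $\ad\ka_{k0}$ and $\ad\xi^-_{k0}$ satisfy the standard relations of $\sll_2$.
Take the upper signs. If $w\ne0$, then $w$ is a lowest weight vector of positive weight, and it
generates a finite-dimensional $\sll_2$-module by the local nilpotency. This is impossible.
For the lower signs, $w$ would likewise be a highest weight vector of negative weight.
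\end{proof}

The lemma applies to $\Y$. Indeed, Proposition~\ref{prop:LM} gives
$(\ad g_{ab})^l\,T(u)=(\ad X_{ba})^l\,T(u)$ for all $l$, and this is zero for $a\ne b$ and large $l$.
A derivation which acts nilpotently on each generator of an algebra is locally nilpotent.

\begin{prop}\label{prop:quad}
Relations \eqref{kx} and \eqref{xx} hold in $\Y$.
\end{prop}

\begin{proof}
Fix the sign, and let $A_{ij}(r,s)$ and $B_{ij}(r,s)$ denote the left hand side minus the
right hand side of \eqref{kx} and of \eqref{xx}, respectively. The element
$B_{ij}(r,s)=B_{ji}(s,r)$ has weight $\pm(\al_i+\al_j)$. By \eqref{pm} and the Leibniz rule,
\begin{equation}\label{AB}
\pm\,[B_{ij}(r,s),\xi^{\mp}_{kl}]=\de_{ik}\,A_{ij}(r+l,s)+\de_{jk}\,A_{ji}(s+l,r).
\end{equation}
Relations \eqref{k0x} and \eqref{shift} give
\[
[\ka_{i1},\xi^{\pm}_{j0}]=[\wt\ka_i,\xi^{\pm}_{j0}]+\tfrac12\,[\ka_{i0}^2,\xi^{\pm}_{j0}]
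=[\ka_{i0},\xi^{\pm}_{j1}]\pm c_{ij}\,\{\ka_{i0},\xi^{\pm}_{j0}\},
\]
so that $A_{ij}(0,0)=0$ for all $i,j$. We now use \eqref{AB} three times.

For $r=s=l=0$ it shows that $B_{ij}(0,0)$ commutes with all $\xi^{\mp}_{k0}$. Hence
$B_{ij}(0,0)=0$ by Lemma~\ref{lem:vanish}.

For $r=s=0$ and $k=i$ it then gives $(1+\de_{ij})\,A_{ij}(l,0)=0$ for every $l$. By \eqref{shift},
\[
[\wt\ka_j,A_{ij}(l,s)]=\pm(\al_j,\al_j)\,A_{ij}(l,s+1),
\]
and so $A_{ij}(l,s)=0$ for all $l$ and $s$.

Finally, \eqref{AB} with $l=0$ now shows that every $B_{ij}(r,s)$ commutes with all
$\xi^{\mp}_{k0}$. Hence it vanishes by Lemma~\ref{lem:vanish}.
\end{proof}

\subsection{Commutativity and Serre relations}

Let $p\mapsto\xi^{\pm}_j\langle p\rangle$ and $p\mapsto\ka_j\langle p\rangle$ be the linear maps
$\CC[x]\to\Y$ which take $x^s$ to $\xi^{\pm}_{js}$ and $\ka_{js}$. We apply them coefficientwise to
elements of $\CC[x]((u^{-1}))$. Relation \eqref{pm} says that
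$[\xi^+_j\langle p\rangle,\xi^-_j\langle q\rangle]=\ka_j\langle pq\rangle$, while \eqref{k0x} and
\eqref{kx} together say that
\[
\ka_i(u)\,\xi^{\pm}_j\big\langle(u-x\mp c_{ij})\,p\big\rangle
=\xi^{\pm}_j\big\langle(u-x\pm c_{ij})\,p\big\rangle\,\ka_i(u).
\]
Since $u-x\mp c_{ij}$ is invertible in $\CC[x]((u^{-1}))$, this can be written as
\begin{equation}\label{conj}
\ka_i(u)\,\xi^{\pm}_j\langle p\rangle\,\ka_i(u)^{-1}
=\xi^{\pm}_j\big\langle\ga_{ij}(x)^{\pm1}p\big\rangle,\qquad
\ga_{ij}(x)=\frac{u-x+c_{ij}}{u-x-c_{ij}}.
\end{equation}

\begin{prop}\label{prop:serre}
Relations \eqref{kk} and \eqref{serre} hold in $\Y$.
\end{prop}

\begin{proof}
By \eqref{conj}, conjugation by $\ka_i(u)$ takes
$\ka_{js}=[\xi^+_j\langle x^s\rangle,\xi^-_j\langle1\rangle]$ to
\[
\big[\xi^+_j\langle\ga_{ij}(x)\,x^s\rangle,\xi^-_j\langle\ga_{ij}(x)^{-1}\rangle\big]=\ka_{js}.
\]
This proves \eqref{kk}.

Now fix $i\ne j$ and a sign, and define a linear map $S:\CC[x_1,\dots,x_m,y]\to\Y$ by
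\[
S(x_1^{r_1}\cdots x_m^{r_m}y^s)
=[\xi^{\pm}_{ir_1},[\xi^{\pm}_{ir_2},\dots,[\xi^{\pm}_{ir_m},\xi^{\pm}_{js}]\dots]].
\]
We must show that $S$ vanishes on polynomials symmetric in $x_1,\dots,x_m$. The polynomials $q$
with $q\cdot\ker S\subset\ker S$ form a unital subalgebra $\mathcal B$. By \eqref{zero} and the Serre
relations of $\g_N$ we have $S(1)=0$, and so $\mathcal B\subset\ker S$.

By \eqref{conj}, for every $k$,
\[
\ka_k(u)\,S(p)\,\ka_k(u)^{-1}=S(W_k^{\pm1}p),\qquad
W_k=\ga_{ki}(x_1)\cdots\ga_{ki}(x_m)\,\ga_{kj}(y).
\]
Hence $\mathcal B$ contains all coefficients of the series $W_k^{\pm1}$ in $u^{-1}$, and
therefore those of $\log W_k$. We have
\[
\log\ga_{ki}(x)=\sum_{r\geqslant0}\frac{(x+c_{ki})^{r+1}-(x-c_{ki})^{r+1}}{r+1}\,u^{-r-1}.
\]
So, with $p_r=x_1^r+\dots+x_m^r$, the coefficient of $u^{-r-1}$ in $\log W_k$ is
$(\al_k,\al_i)\,p_r+(\al_k,\al_j)\,y^r$ plus a linear combination of the $p_l$ and $y^l$ with $l<r$.
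Take $k=i$ and $k=j$. The Gram matrix of $\al_i,\al_j$ is invertible, so induction on $r$ shows that
$\mathcal B$ contains all $p_r$ and $y^r$. These generate the algebra of polynomials symmetric in
$x_1,\dots,x_m$.
\end{proof}

\section{Isomorphism theorem}
\label{sec:isom}

Propositions~\ref{prop:shift}, \ref{prop:pm}, \ref{prop:quad} and \ref{prop:serre} show that the
homomorphism $\vp$ of the Main Theorem exists. Filter $\Y^D=\Y^D(\g_N)$ by giving $\ka_{ir}$ and
$\xi^{\pm}_{ir}$ the degree $r$, and let $\bar\ka_{ir}$ and $\bar\xi^{\pm}_{ir}$ be their classes in the
component of degree $r$ of $\gr\Y^D$. These classes generate $\gr\Y^D$.

By \eqref{gd}, the coefficient of $u^{-r}$ in the Gaussian series in position $(a,b)$ differs from
$t^{(r)}_{ab}$ by a sum of products of at least two coefficients of Gaussian series, whose positive orders
add up to $r$. By induction on $r$, these products have degree at most $r-2$. In the same way, the
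nonlinear terms of $h_a(u)^{-1}h_b(u)$ and the shifts of $u$ in \eqref{currents} contribute only terms of
lower degree. Hence $\vp$ preserves the filtrations. Identifying $\gr\Y$ with $\U(\g_N[x])$ by
Theorem~\ref{thm:pbw}, we find that $\gr\vp$ acts by
\begin{equation}\label{grphi}
\bar\xi^+_{ir}\mapsto X_{b_ia_i}\,x^r,\qquad
\bar\xi^-_{ir}\mapsto d_i^{-1}X_{a_ib_i}\,x^r,\qquad
\bar\ka_{ir}\mapsto(X_{b_ib_i}-X_{a_ia_i})\,x^r.
\end{equation}
Let $\agot$ be the Lie subalgebra of $\gr\Y^D$ generated by all $\bar\ka_{ir}$ and $\bar\xi^{\pm}_{ir}$.
The images in \eqref{grphi} generate the Lie algebra $\g_N[x]$, so $\gr\vp$ restricts to a
surjective homomorphism $\pi:\agot\to\g_N[x]$.

\begin{prop}\label{prop:inj}
The homomorphism $\pi$ is injective.
\end{prop}

\begin{proof}
The generators of $\agot$ satisfy \eqref{kk}--\eqref{serre}, with the right hand sides of \eqref{kx}
and \eqref{xx} replaced by zero. Consequently,
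\begin{equation}\label{graded}
[\bar\ka_{ir},\bar\xi^{\pm}_{js}]=\pm(\al_i,\al_j)\,\bar\xi^{\pm}_{j,r+s},\qquad
[\bar\xi^{\pm}_{ir},\bar\xi^{\pm}_{is}]=0.
\end{equation}
The second bracket vanishes because it is skew-symmetric in $r,s$ and depends only on $r+s$.
By \eqref{pm}, \eqref{graded} and the case $r_1=\dots=r_m=0$ of \eqref{serre}, each operator
$\ad\bar\xi^{\pm}_{i0}$ acts nilpotently on every generator. So Lemma~\ref{lem:vanish} applies to $\gr\Y^D$.

Let $\agot^0$ be the span of the $\bar\ka_{ir}$, and let $\agot^{\pm}$ be the Lie subalgebra generated by
the $\bar\xi^{\pm}_{ir}$. We have $[\agot^0,\agot^{\pm}]\subset\agot^{\pm}$ by \eqref{graded}, and then
$[\bar\xi^{\mp}_{ir},\agot^{\pm}]\subset\agot^0+\agot^{\pm}$ by \eqref{pm} and induction on the length of
brackets. Thus $\agot^-+\agot^0+\agot^+$ contains the generators of $\agot$ and is stable under
brackets with them, so it equals $\agot$. It follows that $\agot$ is a direct sum of weight spaces with
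weights in $\Gamma\cup\{0\}\cup(-\Gamma)$, and that its zero weight space is $\agot^0$.

The ideal $\ker\pi$ is also a sum of weight spaces. It meets $\agot^0$ trivially, since the images of the
$\bar\ka_{ir}$ in \eqref{grphi} are linearly independent. Suppose that $\ker\pi\ne0$, and choose a nonzero
$w\in\ker\pi$ of weight $\pm\be$, where $\be\in\Gamma$ has the least possible height. For each $k$ the
element $[w,\bar\xi^{\mp}_{k0}]\in\ker\pi$ has weight $\pm(\be-\al_k)$. The height of $\be-\al_k$ is
nonnegative and smaller than that of $\be$, so this element is zero. Now Lemma~\ref{lem:vanish} gives
$w=0$, a contradiction.
\end{proof}

The map $\pi^{-1}$ extends to an algebra homomorphism $\U(\g_N[x])\to\gr\Y^D$. It is inverse to
$\gr\vp$, since both compositions fix the generators. Hence $\gr\vp$ is bijective, and so is $\vp$.
The Main Theorem is proved. \qed

\begin{remark}
The algebra $\Y^R(\g_N)$ can also be realized as a subalgebra of the extended Yangian, which is defined
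by the first relation in \eqref{rtt} alone. The generator matrix of the extended Yangian then equals
$y(u)\,T(u)$ for a series $y(u)$ with central coefficients; see \cite[Section~3]{amr:rp}. This factor
cancels in \eqref{currents}, so the Main Theorem holds in the same form for that realization.
\end{remark}

\end{document}
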